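\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Every MDS Code but the Hexacode Is Sparse and Balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generator matrix of a Maximum Distance Separable (MDS) code is sparse if its rows have minimum weight, and balanced if its column weights differ by at most one. Such matrices have been known only for special codes, and over the smallest fields only for restricted lengths or rates. We prove that every linear MDS code, over any field, has a sparse and balanced generator matrix, with the single exception of the hexacode. Hence a sparse and balanced $[n,k]_q$ MDS code exists if and only if an $[n,k]_q$ MDS code exists and $(n,k,q)\neq(6,3,4)$. More generally, we determine all possible column weights of the sparse generator matrices of any given MDS code. The matrices are found by a deterministic algorithm that is polynomial in $k$ and $n$.
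\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a linear code is used in a storage system or a sensor network, the cost of encoding depends on the positions of the nonzero entries of its generator matrix $G$. The weight of a row is the number of nodes affected by one message symbol, and the weight of a column is the number of message symbols handled by one node. For an $[n,k]_q$ MDS code, every row has weight at least $n-k+1$. We call $G$ \emph{sparse} if equality holds in all rows, and \emph{balanced} if any two column weights differ by at most one. A sparse and balanced generator matrix (SBGM) thus minimizes the total work and spreads it evenly over the nodes. An MDS code that has one is called sparse and balanced.

Dau, Song, Dong and Yuen \cite{Dau2013} introduced this notion and obtained such codes for $q>\binom{n-1}{k-1}$. Halbawi, Liu and Hassibi \cite{HLH1,HLH2} found an SBGM for the cyclic Reed-Solomon (RS) codes of length $n=q-1$. Song and Cai \cite{SongCai} gave sparse and balanced generalized RS codes for all $q\geq n+\lceil k(k-1)/n\rceil$. Chen and Zhang \cite{CZ} reached $q\geq n$ for $k\geq3$, under the condition that $n\leq 2k$ for even $k$ and $n\leq 2k-1$ for odd $k$. The journal version \cite{CZj} of their paper lowers the field size to $q\geq n-1$, again with $n\leq 2k$.

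Two questions remain from this work. The first, raised in \cite{CZ}, is what happens over small fields when $n>2k$. The second, raised in \cite{HLH1}, is whether non-cyclic RS codes and other known MDS codes have an SBGM. We answer both completely.

\subsection{Related Work}

Extended RS codes are $[n,k]_q$ MDS codes for all $1\leq k\leq n\leq q+1$. For even $q\geq 4$ there are also MDS codes of length $q+2$ and dimension $3$ or $q-1$ \cite[Ch.~11]{MS}. The MDS conjecture asserts that no further parameters occur with $2\leq k\leq n-2$. Our results do not depend on this conjecture.

The GM-MDS theorem was conjectured in \cite{DSY} and proved by Lovett \cite{Lovett} and by Yildiz and Hassibi \cite{YH}. It says that a zero pattern satisfying the natural Hall-type condition is realized by a generator matrix of some $[n,k]_q$ MDS code once $q\geq n+k-1$. Greaves and Syatriadi \cite{GS} found special patterns for which $q\geq n$ suffices. Chen and Zhang \cite{CZ} enlarged this class to patterns whose determinant splits recursively into differences of evaluation points, and showed that a pattern in their class cannot be balanced when $n>2k$. In these works the pattern is chosen first, and a code is then fitted to it. We keep the code fixed and let the pattern depend on it, so no condition on the field size arises.

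\subsection{Our Contribution}

Let $\F$ be a field of characteristic $2$ containing a root $\omega$ of $X^2+X+1$. The \emph{hexacode} over $\F$ is the $[6,3]$ MDS code generated by
\begin{equation}\label{eq:H}
H=\begin{pmatrix}
1&0&0&1&1&1\\
0&1&0&1&\omega&\omega^2\\
0&0&1&1&\omega^2&\omega
\end{pmatrix}.
\end{equation}
Over other fields there is no hexacode. Two codes are \emph{equivalent} if they differ by a permutation and a nonzero scaling of the coordinates. Our main result is the following.

\begin{theorem}\label{thm:main}
A linear MDS code over an arbitrary field has a sparse and balanced generator matrix if and only if it is not equivalent to the hexacode. Moreover, a sparse and balanced $[n,k]_q$ MDS code exists if and only if an $[n,k]_q$ MDS code exists and $(n,k,q)\neq(6,3,4)$.
\end{theorem}

In particular, sparse and balanced MDS codes exist for all $1\leq k\leq n$ and all prime powers $q\geq n-1$. They also exist for $n=q+2$ when $q\geq 8$ is even and $k\in\{3,q-1\}$.

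Theorem~\ref{thm:main} follows from a stronger statement, in which the load of every node is prescribed. The column weights $w_1,\ldots,w_n$ of a sparse generator matrix of an MDS code clearly satisfy
\begin{equation}\label{eq:w}
1\leq w_j\leq k\quad\text{for all } j,\qquad \sum_{j=1}^n w_j=k(n-k+1).
\end{equation}
Apart from the hexacode, there is no other restriction.

\begin{theorem}\label{thm:weights}
Let $\cC$ be an $[n,k]$ MDS code over a field $\F$, and let $w_1,\ldots,w_n$ be integers satisfying \eqref{eq:w}. Then $\cC$ has a sparse generator matrix with column weights $w_1,\ldots,w_n$, except in the following case, where it has none: $k=3$, exactly six of the $w_j$ equal $2$, and the restriction of $\cC$ to these six coordinates is equivalent to the hexacode.
\end{theorem}

In both theorems, the matrix can be computed from any generator matrix of $\cC$ with polynomially many operations in $\F$.

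As in the balancing algorithm of Dau et al.\ \cite{Dau2013}, we move zeros one at a time from one column to another. For a fixed code, such a move may lower the rank from $k$ to $k-1$. We show that the rank can be restored by the interchanges of Ryser \cite{Ryser}, which preserve all row and column weights. If the characteristic is not $2$, one interchange is enough. In characteristic $2$ a longer sequence may be needed, and the hexacode is the only obstruction.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation and studies zero patterns whose rank cannot be restored by one interchange. Section~\ref{sec:con} gives the algorithms and proves Theorems~\ref{thm:main} and~\ref{thm:weights}. Section~\ref{sec:end} concludes the paper, and the Appendix contains the proofs of two auxiliary lemmas.

\section{Zero Patterns of MDS Codes}\label{sec:pre}

We first translate the problem into one about set systems, and then examine how the determinant changes when two rows exchange a zero.

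\subsection{Notations and Definitions}

Write $[a,b]=\{a,a+1,\ldots,b\}$ and $[b]=[1,b]$. For a set $S$, we abbreviate $S\setminus\{a\}$ to $S-a$ and $S\cup\{b\}$ to $S+b$.

Throughout, $\cC\subseteq\F^n$ is a linear $[n,k]$ MDS code with $1\leq k\leq n$, and $f(j)$ is the $j$th coordinate of a codeword $f$. Let $\eps_j$ be the linear functional $f\mapsto f(j)$ on $\cC$. The MDS property says that any $k$ of $\eps_1,\ldots,\eps_n$ are linearly independent. For $I\subseteq[n]$ put
\[
\cC_I=\{f\in\cC: f(j)=0\text{ for all } j\in I\}.
\]
Then $\dim\cC_I=\max\{k-|I|,0\}$, and a linear functional vanishes on $\cC_I$ if and only if it is a linear combination of the $\eps_j$ with $j\in I$. For each $(k-1)$-subset $S$ of $[n]$, fix a nonzero word $c_S\in\cC_S$. It is unique up to a scalar, and its set of zeros is exactly $S$. Determinants of $k$ codewords are taken with respect to a fixed basis of $\cC$.

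A \emph{pattern} is a sequence $\cS=(S_1,\ldots,S_k)$ of $(k-1)$-subsets of $[n]$. Its \emph{rank} is the dimension of the span of $c_{S_1},\ldots,c_{S_k}$. Its \emph{degree vector} is $(d_1,\ldots,d_n)$, where $d_j$ is the number of indices $i$ with $j\in S_i$. Up to scaling of the rows, sparse generator matrices of $\cC$ are the same as patterns of rank $k$, and $w_j=k-d_j$. Accordingly, we call an integer vector $d$ \emph{admissible} if
\[
0\leq d_j\leq k-1\quad\text{for all } j,\qquad \sum_{j=1}^n d_j=k(k-1).
\]
An admissible vector is \emph{special} if $k=3$ and all its entries are at most $1$. Equivalently, $k=3$ and exactly six entries equal $1$.

Given $a\in S_i\setminus S_l$ and $b\in S_l\setminus S_i$, an \emph{interchange} replaces $S_i$ and $S_l$ by $S_i-a+b$ and $S_l-b+a$. The new pattern is a \emph{neighbor} of $\cS$, and it has the same degree vector. We need Ryser's interchange theorem \cite{Ryser} together with a bound on the number of steps, so a proof is recalled in the Appendix.

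\begin{lemma}\label{lem:ryser}
Any two patterns with the same degree vector are joined by a sequence of at most $2k(k-1)$ interchanges, which can be found in polynomial time.
\end{lemma}

Finally, a bilinear form $\beta$ is \emph{alternating} if $\beta(f,f)=0$ for all $f$. The \emph{radical} of such a form is the space of all $f$ with $\beta(f,\cdot)=0$, and its \emph{rank} is the codimension of the radical. We write $\eps_a\otimes\eps_b$ for the form $(f,g)\mapsto f(a)g(b)$.

\subsection{Interchanges in Two Rows}

The next lemma describes the bilinear forms that vanish on a pair of minimum weight words and on all pairs obtained from it by an interchange. Part (1) is related to the classical use of pairs of hyperplanes to cut out $2r$ points in general position in projective $r$-space \cite[Theorem~1.4]{Harris}.

\begin{lemma}\label{lem:two}
Let $S$ and $T$ be distinct $(k-1)$-subsets of $[n]$. Put $I=S\cap T$, $D=(S\cup T)\setminus I$ and $t=|S\setminus T|$. Let $\beta$ be a bilinear form on $\cC_I$ such that
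\begin{equation}\label{eq:van}
\beta(c_S,c_T)=0,\qquad \beta(c_{S-a+b},c_{T-b+a})=0\quad\text{for all } a\in S\setminus T,\ b\in T\setminus S.
\end{equation}
\begin{itemize}
\item[(1)] There are unique scalars $u_j$, $j\in D$, such that $\beta=\sum_{j\in D}u_j\,\eps_j\otimes\eps_j$ on $\cC_I$.
\item[(2)] Suppose also that $\beta$ is nonzero, alternating and of rank at most $2$. Then $\F$ has characteristic $2$, $t\geq2$, and $u_j\neq0$ for every $j\in D$. In particular, for all $a\in S\setminus T$ and $b\in T\setminus S$,
\begin{equation}\label{eq:nonvan}
\beta(c_{S-a+b},c_T)\neq0\quad\text{and}\quad\beta(c_S,c_{T-b+a})\neq0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\dim\cC_I=t+1$, the bilinear forms on $\cC_I$ that vanish at $(c_S,c_T)$ form a space of dimension $t^2+2t$. This space contains the $2t$ forms $\eps_j\otimes\eps_j$ with $j\in D$, and the $t^2$ forms $\eps_a\otimes\eps_b$ with $a\in S\setminus T$ and $b\in T\setminus S$.

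At the pair $(c_{S-a+b},c_{T-b+a})$, the only one of these $t^2+2t$ forms that is nonzero is $\eps_a\otimes\eps_b$. Among the forms $\eps_j\otimes\eps_j$, only the one with $j=a$ is nonzero at $(c_{S-a+b},c_T)$, and only the one with $j=b$ is nonzero at $(c_S,c_{T-b+a})$. So the $t^2+2t$ forms are linearly independent, and hence a basis of the space. Expand $\beta$ in this basis. By \eqref{eq:van}, the coefficient of each $\eps_a\otimes\eps_b$ is zero.

(2) By (1), $\beta$ is symmetric. It is also alternating, so $2\beta=0$ and the characteristic is $2$.

Let $U=\{j\in D:u_j\neq0\}$ and $s=|U|$, so that $1\leq s\leq 2t$. Suppose that $s\leq t+1$. Then $|I\cup U|\leq k$, so some $f\in\cC_I$ is nonzero in exactly one coordinate of $U$. This gives $\beta(f,f)\neq0$, a contradiction. Hence $s\geq t+2$, which forces $t\geq2$.

Restriction to $U$ now maps $\cC_I$ isomorphically onto a subspace $E\subseteq\F^U$ of dimension $t+1$. The radical of $\beta$ corresponds to $E\cap E^\perp$, where $\perp$ refers to the nondegenerate form $\sum_{j\in U}u_jx_jy_j$ on $\F^U$. As $\dim E^\perp=s-t-1$, we obtain
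\[
2\geq\operatorname{rank}\beta\geq(t+1)-(s-t-1)=2t+2-s.
\]
Thus $s=2t$, that is, $U=D$. The two values in \eqref{eq:nonvan} equal $u_a\,c_{S-a+b}(a)\,c_T(a)$ and $u_b\,c_S(b)\,c_{T-b+a}(b)$, and both are nonzero.
\end{proof}

We call a pattern \emph{stuck} if its degree vector is admissible, its rank is $k-1$, and none of its neighbors has rank $k$. Lemma~\ref{lem:two} places strong constraints on such a pattern.

\begin{lemma}\label{lem:stuck}
Let $\cS=(S_1,\ldots,S_k)$ be stuck, and let $\lambda$ be a nonzero linear functional on $\cC$ that vanishes on $c_{S_1},\ldots,c_{S_k}$. Then $\F$ has characteristic $2$, and the following hold.
\begin{itemize}
\item[(1)] Any $k-1$ of the words $c_{S_1},\ldots,c_{S_k}$ are linearly independent.
\item[(2)] For all $i\in[k]$ and $a\in S_i$, the functional $\lambda$ does not vanish identically on $\cC_{S_i-a}$.
\item[(3)] $|S_i\setminus S_l|\geq2$ whenever $i\neq l$.
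\item[(4)] Every neighbor of $\cS$ has rank $k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $c_i=c_{S_i}$. For each $i$, the functional $\lambda$ is a unique linear combination of the $\eps_j$ with $j\in S_i$. Let $\Lambda_i\subseteq S_i$ be the nonempty set of those $j$ whose coefficient is nonzero. Uniqueness gives two facts:
\begin{itemize}
\item for $J\subseteq S_i$, $\lambda$ vanishes on $\cC_J$ if and only if $\Lambda_i\subseteq J$;
\item if $\Lambda_i\subseteq S_l$, then $\Lambda_i=\Lambda_l$.
\end{itemize}
Since the degree vector is admissible, no coordinate lies in all the sets $S_i$. So the sets $\Lambda_i$ are not all equal. Call an index $i$ \emph{redundant} if the $k-1$ words $c_p$ with $p\neq i$ are linearly independent. At least one index is redundant, because the rank is $k-1$.

\emph{Claim.} Suppose that $i$ is redundant and $\Lambda_l\neq\Lambda_i$. Then $\F$ has characteristic $2$, the index $l$ is redundant, $|S_i\setminus S_l|\geq2$, and $S_i\setminus S_l\subseteq\Lambda_i$. Moreover, every interchange between $S_i$ and $S_l$ gives a pattern of rank $k-1$.

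To prove the claim, let $\beta(f,g)$ be the determinant of $(c_1,\ldots,c_k)$ with $c_i$ replaced by $f$ and $c_l$ replaced by $g$. This form is alternating. Its radical contains the other $k-2$ words, which are independent, so its rank is at most $2$. As $i$ is redundant, $\beta(\cdot,c_l)$ is a nonzero multiple of $\lambda$.

Put $I=S_i\cap S_l$. We have $\Lambda_i\not\subseteq S_l$, so $S_i\neq S_l$ and $\lambda$ does not vanish on $\cC_I$. Since $c_l\in\cC_I$, the restriction of $\beta$ to $\cC_I$ is nonzero. It satisfies \eqref{eq:van} with $(S,T)=(S_i,S_l)$, because $\cS$ is stuck. Lemma~\ref{lem:two}(2) shows that the characteristic is $2$, that $|S_i\setminus S_l|\geq2$, and that \eqref{eq:nonvan} holds.

The second inequality in \eqref{eq:nonvan} gives $\beta(c_i,\cdot)\neq0$, so $l$ is redundant. The first gives $\lambda(c_{S_i-a+b})\neq0$ for all $a\in S_i\setminus S_l$ and $b\in S_l\setminus S_i$. Since $c_{S_i-a+b}\in\cC_{S_i-a}$, it follows that $a\in\Lambda_i$. The first inequality also shows that $c_{S_i-a+b}$ and the words $c_p$ with $p\neq i,l$ are independent. So the neighbor obtained by interchanging $a$ and $b$ has rank at least $k-1$, and hence exactly $k-1$. This proves the claim.

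Now take a redundant index $i$ and an index $l$ with $\Lambda_l\neq\Lambda_i$. By the claim, $l$ is redundant. Every $\Lambda_p$ differs from $\Lambda_i$ or from $\Lambda_l$, so every index is redundant. This is (1).

Next fix $i$, and put
\[
\Lambda=\Lambda_i,\qquad K=\{p\in[k]:\Lambda_p=\Lambda\},\qquad N=\bigcup_{p\in K}(S_p\setminus\Lambda).
\]
The set $K$ is a nonempty proper subset of $[k]$. By the claim, $N\subseteq S_l$ for every $l\notin K$. Thus $c_p\in\cC_\Lambda$ for $p\in K$ and $c_l\in\cC_N$ for $l\notin K$. Each of these two families of words is independent by (1).

Suppose that $|K|\geq2$. Then $\Lambda\cup N$ contains two distinct $(k-1)$-sets, and so $\cC_\Lambda\cap\cC_N=\cC_{\Lambda\cup N}=0$. This makes all $k$ words independent, contrary to the assumption on the rank. Hence $K=\{i\}$. Now $N$ is contained in all of $S_1,\ldots,S_k$, so it is empty. Therefore $\Lambda_i=S_i$, which is (2).

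We have also shown that $\Lambda_1,\ldots,\Lambda_k$ are distinct. So the claim applies to every pair $i\neq l$, and this gives (3) and (4).
\end{proof}

In particular, if the characteristic is not $2$, then every pattern of rank $k-1$ with an admissible degree vector has a neighbor of rank $k$.

\begin{example}\label{eg}
Let $\cC$ be the extended $[6,3]_5$ RS code whose coordinates $1,\ldots,6$ are the evaluations at $0,1,2,3,4,\infty$, where evaluation at $\infty$ is the coefficient of $x^2$. The pattern $(\{1,6\},\{2,3\},\{4,5\})$ corresponds to the polynomials $x$, $x^2+2x+2$ and $x^2+3x+2$, so it has rank $2$. Interchanging the coordinates $3$ and $5$ gives $(\{1,6\},\{2,5\},\{3,4\})$. The polynomials are now $x$, $x^2+4$ and $x^2+1$. They are independent, and they give the SBGM
\[
G=\begin{pmatrix}
0&1&2&3&4&0\\
4&0&3&3&0&1\\
1&2&0&0&2&1
\end{pmatrix}.
\]
\end{example}

\subsection{Interchanges in Four Rows}

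Lemma~\ref{lem:stuck}(3) rules out stuck patterns in which two sets are almost equal. The next lemma deals with the opposite extreme, in which two sets are disjoint.

\begin{lemma}\label{lem:four}
Let $k\geq4$, and let $\cS$ be a pattern with $S_1\cap S_2=\emptyset$. Then $\cS$ and its neighbors cannot all be stuck.
\end{lemma}

\begin{proof}
Extending the field changes neither the MDS property nor the rank of any pattern. So we may assume that $\F$ is algebraically closed.

Suppose that $\cS$ and all its neighbors are stuck. By Lemma~\ref{lem:stuck}(3), we can choose $a_0\in S_3\setminus S_4$ and distinct $a_1,a_2\in S_4\setminus S_3$. Let $\cS^0=\cS$. For $r=1,2$, obtain $\cS^r$ from $\cS$ by interchanging $a_0$ and $a_r$ between $S_3$ and $S_4$. Write $\cS^r=(S_1,S_2,S_3^r,S_4^r,S_5,\ldots,S_k)$, and note that $S_3^r=A+a_r$ with $A=S_3-a_0$. For $r=0,1,2$, define a form on $\cC$ by
\[
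\beta_r(f,g)=\det\bigl(f,\,g,\,c_{S_3^r},\,c_{S_4^r},\,c_{S_5},\ldots,c_{S_k}\bigr).
\]
By Lemma~\ref{lem:stuck}(1), $\beta_r$ is an alternating form of rank $2$, and its radical $R_r$ is spanned by the last $k-2$ words in this determinant.

We show that the three radicals are distinct. Suppose that $R_r=R_{r'}$ with $r\neq r'$. Then $R_r$ contains $c_{A+a_r}$ and $c_{A+a_{r'}}$, which span the two-dimensional space $\cC_A$. A nonzero functional that vanishes on the words of $\cS^r$ therefore vanishes on $\cC_A$, contrary to Lemma~\ref{lem:stuck}(2). So no two of $\beta_0,\beta_1,\beta_2$ are proportional, and their span $B$ has dimension $2$ or $3$.

Each $\cS^r$ is stuck, so each $\beta_r$ satisfies \eqref{eq:van} with $(S,T)=(S_1,S_2)$ and $I=\emptyset$. These conditions are linear, so they hold for all $\beta\in B$. Fix $j\in S_1$. The coefficient $u_j$ of Lemma~\ref{lem:two}(1) depends linearly on $\beta$. Hence the subspace $B_0$ of $B$ on which it vanishes has codimension at most one. By Lemma~\ref{lem:two}(2), \emph{no nonzero form in $B_0$ has rank at most $2$}.

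On the other hand, the span $W$ of $c_{S_5},\ldots,c_{S_k}$ lies in the radical of every $\beta\in B$, where $W=0$ if $k=4$. So we may regard $\beta$ as an alternating form on the four-dimensional space $\cC/W$, with matrix $(b_{xy})$ in a fixed basis. In every characteristic, $\beta$ has rank at most $2$ if and only if its Pfaffian
\[
\Pf(\beta)=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}
\]
is zero. Note that $\Pf$ is a quadratic form on $B$.

If $\dim B=2$, then $\Pf$ vanishes at the three pairwise non-proportional elements $\beta_0,\beta_1,\beta_2$. It therefore vanishes on all of $B$, and in particular on $B_0\neq0$. If $\dim B=3$, then $\dim B_0\geq2$, and $\Pf$ has a nontrivial zero on $B_0$ because $\F$ is algebraically closed. In both cases $B_0$ contains a nonzero form of rank at most $2$, a contradiction.
\end{proof}

The assumption $k\geq4$ cannot be dropped. The following lemma, proved in the Appendix, identifies exactly what goes wrong for $k=3$.

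\begin{lemma}\label{lem:hex}
Let $\cC$ be a $[6,3]$ MDS code over $\F$. Then $\cC$ has no pattern of rank $3$ with degree vector $(1,1,1,1,1,1)$ if and only if it is equivalent to the hexacode. Moreover, there is no $[6,3]_q$ MDS code for $q<4$, and every $[6,3]_4$ MDS code is equivalent to the hexacode.
\end{lemma}

\section{Constructions of Sparse Generator Matrices}\label{sec:con}

We now prove Theorems~\ref{thm:main} and~\ref{thm:weights}. In the notation of Section~\ref{sec:pre}, the second of these reads as follows.

\begin{theorem*}[Theorem~\ref{thm:weights}]
Let $d$ be admissible. Then $\cC$ has a pattern of rank $k$ with degree vector $d$, unless $d$ is special and the restriction of $\cC$ to the support of $d$ is equivalent to the hexacode. In that case it has no such pattern.
\end{theorem*}

\subsection{The Key Operation: Restoring the Rank}

By Lemma~\ref{lem:stuck}(4), interchanges starting from a pattern of rank $k-1$ cannot lower the rank as long as the patterns visited are stuck. We use this to walk towards a pattern that is excluded by Lemma~\ref{lem:stuck}(3) or Lemma~\ref{lem:four}. The following construction supplies such a pattern.

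\begin{construction}\label{con:target}
Let $k\geq3$, and let $d$ be admissible and not special. Label the coordinates so that $d_1\geq\cdots\geq d_n$. At least $k$ entries of $d$ are positive, and at most $k$ entries equal $k-1$. We define a pattern $\cT=(T_1,\ldots,T_k)$ with degree vector $d$, starting with its first two sets.
\begin{itemize}
\item[(a)] If $d_{k-2}\geq2$, let $T_1=[k]-k$ and $T_2=[k]-(k-1)$.
\item[(b)] If $d_{k-2}\leq1$, then $k\geq4$, since $d$ is not special. The first $k-3$ entries of $d$ sum to at most $(k-3)(k-1)$, so at least $3(k-1)$ entries equal $1$. Let $T_1=[k-1]$ and $T_2=[k,2k-2]$.
\end{itemize}
Let $d'$ be obtained from $d$ by subtracting the indicator vectors of $T_1$ and $T_2$. In both cases $d'$ is nonnegative. Its entries are at most $k-2$, because $[k]\subseteq T_1\cup T_2$, and they sum to $(k-2)(k-1)$. Write a list consisting of $d'_1$ copies of $1$, then $d'_2$ copies of $2$, and so on. Deal this list cyclically to $T_3,\ldots,T_k$. Each of these $k-2$ sets receives $k-1$ distinct coordinates, so $\cT$ is a pattern with degree vector $d$.
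\end{construction}

\begin{algorithm}[!htbp]
\caption{Restoring the rank of a pattern.}\label{alg:repair}
\begin{algorithmic}[1]
\Require A pattern $\cS$ of rank $k-1$, where $k\geq3$, whose degree vector is admissible and not special.
\Ensure A pattern of rank $k$ with the same degree vector.
\State If some neighbor of $\cS$ has rank $k$, return it.\label{st:one}
\State Form the pattern $\cT$ of Construction~\ref{con:target} with the same degree vector as $\cS$.
\State By Lemma~\ref{lem:ryser}, find patterns $\cS=\cS_0,\cS_1,\ldots,\cS_m=\cT$, each a neighbor of the previous one, with $m\leq2k(k-1)$.
\State Test all patterns within two interchanges of some $\cS_h$, $0\leq h\leq m$, and return one of rank $k$.\label{st:search}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:repair}
Algorithm~\ref{alg:repair} always returns a pattern of rank $k$. If the characteristic of $\F$ is not $2$, it stops at Step~\ref{st:one}.
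\end{lemma}

\begin{proof}
The second statement follows from Lemma~\ref{lem:stuck}. For the first, suppose that no pattern tested in Step~\ref{st:search} has rank $k$. Then $\cS_0$ is stuck. If $\cS_h$ is stuck, then its neighbors have rank $k-1$ by Lemma~\ref{lem:stuck}(4). Their own neighbors are all tested, so every neighbor of $\cS_h$ is stuck. By induction on $h$, the pattern $\cT$ and all its neighbors are stuck.

In case (a) of Construction~\ref{con:target} we have $|T_1\setminus T_2|=1$, contrary to Lemma~\ref{lem:stuck}(3). In case (b) we have $k\geq4$ and $T_1\cap T_2=\emptyset$, contrary to Lemma~\ref{lem:four}.
\end{proof}

\subsection{Constructions with Prescribed Column Weights}

Algorithm~\ref{alg:main} starts from a systematic generator matrix. It moves zeros out of the first $k$ columns one at a time, and restores the rank after each move.

\begin{algorithm}[!htbp]
\caption{Construction of a pattern of rank $k$ with a given degree vector.}\label{alg:main}
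\begin{algorithmic}[1]
\Require An $[n,k]$ MDS code $\cC$ and an admissible vector $d$ that is not special, with $d_1\geq\cdots\geq d_n$.
\Ensure A pattern of rank $k$ with degree vector $d$.
\State Set $S_i=[k]-i$ for $i\in[k]$, and $\cS=(S_1,\ldots,S_k)$.
\While{the degree vector $e$ of $\cS$ differs from $d$}
\State Choose $y\leq k$ with $e_y>d_y$, and $z>k$ with $e_z<d_z$.\label{st:yz}
\State Choose $i$ with $y\in S_i$ and $z\notin S_i$, and replace $S_i$ by $S_i-y+z$.\label{st:move}
\State If $\cS$ has rank less than $k$, replace it by the output of Algorithm~\ref{alg:repair}.\label{st:repair}
\EndWhile
\State \Return $\cS$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Every step of Algorithm~\ref{alg:main} can be carried out. After at most $k(k-1)$ iterations, it returns a pattern of rank $k$ with degree vector $d$.
\end{lemma}

\begin{proof}
The initial pattern has rank $k$, since its words restrict to a nonsingular diagonal matrix on the first $k$ coordinates. If $k\leq2$, its degree vector is already $d$. So let $k\geq3$. We show that at the start of each iteration $\cS$ has rank $k$ and
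\begin{equation}\label{eq:inv}
d_j\leq e_j\leq k-1\quad\text{for } j\leq k,\qquad 0\leq e_j\leq d_j\quad\text{for } j>k.
\end{equation}
This is true initially. The vectors $e$ and $d$ have the same sum, so if they differ, then the coordinates $y$ and $z$ in Step~\ref{st:yz} exist. We have $e_y>d_y\geq d_z>e_z$, so the index $i$ in Step~\ref{st:move} exists as well. That step preserves \eqref{eq:inv}. It changes only one word, so the new rank is at least $k-1$.

By \eqref{eq:inv}, the new degree vector is admissible. It is not special, because if $k=3$, then its first entry is at least $d_1=2$. Hence Lemma~\ref{lem:repair} applies in Step~\ref{st:repair}, and the rank is restored without changing the degree vector. Finally, each iteration lowers $e_1+\cdots+e_k$ by one, so there are at most $k(k-1)$ iterations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Put $d_j=k-w_j$. If $d$ is not special, relabel the coordinates and apply Lemma~\ref{lem:alg}. If $d$ is special, restrict $\cC$ to the six coordinates with $d_j=1$. The restriction is an isomorphism onto a $[6,3]$ MDS code, and it preserves the rank of every pattern with degree vector $d$. The assertion now follows from Lemma~\ref{lem:hex}.
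\end{proof}

\subsection{Constructions of Sparse and Balanced MDS Codes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer vector $d$ with sum $k(k-1)$ whose entries differ by at most one. It is admissible because $k(k-1)/n\leq k-1$. It is special only if $k=3$ and $n\geq6$. For all other parameters, Theorem~\ref{thm:weights} gives an SBGM. If $k=3$ and $n=6$, then $d=(1,\ldots,1)$ is the only choice, and Lemma~\ref{lem:hex} shows that an SBGM exists exactly when $\cC$ is not equivalent to the hexacode.

Let $k=3$ and $n\geq7$. View $\eps_1,\ldots,\eps_n$ as points $P_1,\ldots,P_n$ of a projective plane, no three of which are collinear. The word $c_{\{i,j\}}$ defines the line $P_iP_j$, so a pattern has rank less than $3$ exactly when its three lines have a common point. Let $Q=P_1P_2\cap P_3P_4$. Then $Q\neq P_5$, so $Q$ cannot lie on both $P_5P_6$ and $P_5P_7$. Hence at least one of the patterns
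\[
(\{1,2\},\{3,4\},\{5,6\}),\qquad(\{1,2\},\{3,4\},\{5,7\})
\]
has rank $3$, and it gives an SBGM. This proves the first assertion.

The second assertion follows at once unless $(n,k)=(6,3)$. For these parameters, Lemma~\ref{lem:hex} shows that there is no MDS code if $q<4$, and no sparse and balanced one if $q=4$. For $q=5$ we have Example~\ref{eg}. For $q\geq7$, apply the previous paragraph to a $[7,3]_q$ RS code, and delete the column of the resulting matrix that contains no zero.
\end{proof}

\subsection{The Complexity of the Algorithms}

Given any generator matrix of $\cC$, each word $c_S$ and the rank of each pattern can be computed by Gaussian elimination. A pattern has at most $\binom{k}{2}(k-1)^2$ neighbors. So Algorithm~\ref{alg:repair} tests $O(k^4)$ patterns if the characteristic is not $2$, and $O(k^{10})$ patterns otherwise. Algorithm~\ref{alg:main} calls it at most $k(k-1)$ times. For a special degree vector, it suffices to test the $15$ partitions of six coordinates into pairs.

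The whole construction is therefore deterministic and uses a number of operations polynomial in $k$ and $n$. All arithmetic takes place in $\F$, since the algebraic closure is used only in the proof of Lemma~\ref{lem:four}.

\section{Conclusion}\label{sec:end}

We have determined the possible column weights of a sparse generator matrix of an arbitrary linear MDS code. The hexacode is the only obstruction beyond the obvious conditions \eqref{eq:w}, and it is the only MDS code without an SBGM. Thus, apart from $(n,k,q)=(6,3,4)$, sparseness and balance impose no restriction on the length, the rate or the field size. Since the code itself is never changed, any decoder for it remains available. We have not tried to optimize the running time, and it would be useful to find a faster way of restoring the rank in characteristic $2$.

\section*{Appendix}

\begin{lemma*}[Lemma~\ref{lem:ryser}]
Any two patterns with the same degree vector are joined by a sequence of at most $2k(k-1)$ interchanges, which can be found in polynomial time.
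\end{lemma*}

\begin{proof}
We follow the standard argument for Ryser's theorem. Let $d$ be the common degree vector, and let $T$ consist of $k-1$ coordinates of largest degree, with ties broken by index. Consider one of the two patterns. If $S_1\neq T$, pick $a\in S_1\setminus T$ and $b\in T\setminus S_1$. Since $d_b\geq d_a$, and $S_1$ contains $a$ but not $b$, some $S_l$ contains $b$ but not $a$. Interchanging $a$ and $b$ between $S_1$ and $S_l$ increases $|S_1\cap T|$. After at most $k-1$ interchanges we have $S_1=T$.

Now set $S_1$ aside and repeat with the remaining sets and their degree vector. After at most $k(k-1)$ interchanges in total, we reach a pattern that depends only on $d$. Do the same for the other pattern, and reverse the second sequence.
\end{proof}

\begin{lemma*}[Lemma~\ref{lem:hex}]
Let $\cC$ be a $[6,3]$ MDS code over $\F$. Then $\cC$ has no pattern of rank $3$ with degree vector $(1,1,1,1,1,1)$ if and only if it is equivalent to the hexacode. Moreover, there is no $[6,3]_q$ MDS code for $q<4$, and every $[6,3]_4$ MDS code is equivalent to the hexacode.
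\end{lemma*}

\begin{proof}
The columns of a generator matrix are six points $P_1,\ldots,P_6$ of the projective plane, no three of which are collinear. After changing the basis and scaling the columns, we may assume that
\[
P_1=(1,0,0),\quad P_2=(0,1,0),\quad P_3=(0,0,1),\quad P_4=(1,1,1),
\]
and that each of $P_5,P_6$ has the form $(1,a,b)$ with $1,a,b$ distinct and nonzero. This is impossible over a field with fewer than four elements. Over $\F_4$ it forces $\{P_5,P_6\}=\{(1,\omega,\omega^2),(1,\omega^2,\omega)\}$, which gives the matrix \eqref{eq:H}.

Suppose that no pattern with degree vector $(1,\ldots,1)$ has rank $3$. Then for every partition of the six points into pairs, the three joining lines are concurrent. In particular, the points
\[
P_1P_2\cap P_3P_4=(1,1,0),\qquad P_1P_3\cap P_2P_4=(1,0,1),\qquad P_1P_4\cap P_2P_3=(0,1,1)
\]
all lie on $P_5P_6$. Their determinant is $-2$, so the characteristic is $2$, and $P_5P_6$ is the line $x+y+z=0$.

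Let $P=(1,a,b)$ be either of $P_5,P_6$, and let $P'$ be the other. Then $a+b=1$. The points $P_1P_2\cap P_3P=(1,a,0)$ and $P_1P_3\cap P_2P=(1,0,b)$ both lie on $P_4P'$. So they are collinear with $P_4$, which gives $ab=a+b=1$. Thus $a$ and $b$ are the two roots of $X^2+X+1$. Since $P_5\neq P_6$, we again obtain \eqref{eq:H}.

Conversely, let $\cC$ be the hexacode, and let $h_0,h_1,h_2$ be the rows of $H$. For $r,s,t\in\{0,1,2\}$, put $\sigma=r+s+t$, and let $\delta=1$ if $r=s=t$ and $\delta=0$ otherwise. Then
\[
\sum_{j=1}^6h_r(j)h_s(j)h_t(j)=\delta+1+\omega^\sigma+\omega^{2\sigma}.
\]
In characteristic $2$, this equals $1$ if $r,s,t$ are distinct and $0$ otherwise. By trilinearity, the determinant with respect to the basis $h_0,h_1,h_2$ is
\[
\det(f,g,h)=\sum_{j=1}^6f(j)g(j)h(j)\qquad\text{for all } f,g,h\in\cC.
\]
If every coordinate is a zero of at least one of $f,g,h$, the right side vanishes. So no pattern with degree vector $(1,\ldots,1)$ has rank $3$, and the same holds for every equivalent code.
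\end{proof}

\end{document}
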